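\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Bridge Number and Arbitrary Essential Tangle Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a c-incompressible sphere meeting a link in $2n$ points can be made level at the cost of multiplying the number of maxima by $n$, up to an error that depends only on $n$. We deduce that the bridge number of an $n$-strand tangle product along such a sphere is at least $1/n$ times the sum of the bridge numbers of its factors, minus $6n$. Nothing is assumed about the bridge spheres of the product or of the factors. The coefficient $1/n$ is best possible for every odd $n$.
\end{abstract}
\maketitle

\section{Introduction}

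Schubert defined the bridge number $\beta(K)$ of a link in \cite{Sch} and computed it for connected sums: $\beta(K_1\# K_2)=\beta(K_1)+\beta(K_2)-1$. A short proof, based on the foliation that a height function induces on a companion torus, is due to Schultens \cite{S1}.

A connected sum is a decomposition along a twice-punctured sphere, and it is natural to ask what survives of Schubert's formula when the sphere has more punctures. Suppose that a sphere $S$ meets a link in $2n$ points. Closing each side with a trivial tangle gives two links $K_1$ and $K_2$, and the original link is called an $n$-strand tangle product $K_1\ast_S K_2$. The definition is recalled in Section \ref{sec:products}. The case $n=2$ is the Conway product, studied in \cite{ST} and \cite{B1}. The problem of extending Schubert's formula to all $n$ was taken up by Blair in \cite{B2}. He observed that the factors give no upper bound for $\beta(K_1\ast_S K_2)$. They give no lower bound either if $S$ is allowed to compress, since the unknot is then a Conway product with any Whitehead double as a factor; compare \cite[Example 1]{B1}.

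Blair proved that $\beta(K_1\ast_S K_2)\geq \beta(K_1)+\beta(K_2)-n(10n-6)$ when $S$ is c-incompressible and the product has a minimal bridge sphere of distance at least three \cite{B2}. Blair and Zupan determined the bridge number when both tangles have bridge spheres of large distance \cite{BZ}. An additive estimate needs some hypothesis of this kind, because the Conway products of \cite[Example 2]{B1} satisfy $\beta(K_1)+\beta(K_2)=2\beta(K_1\ast_S K_2)+1$ and have arbitrarily large bridge number. In the other direction, \cite[Theorem A]{B1} bounds the bridge number of every Conway product in terms of one of its two factors. For $n\geq 3$ we know of no earlier lower bound that assumes only that $S$ is essential. Our main theorem supplies one.

\begin{thm}\label{main}
Let $K_1\ast_S K_2$ be an $n$-strand tangle product. If $S$ is c-incompressible, then
$$\beta(K_1\ast_S K_2)\ \geq\ \frac{\beta(K_1)+\beta(K_2)}{n}-6n .$$
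If $S$ is only incompressible, then $\beta(K_1\ast_S K_2)\geq \frac{1}{2n}\big(\beta(K_1)+\beta(K_2)\big)-4n$.
\end{thm}

The coefficient $1/n$ equals Schubert's when $n=1$, and it equals the ratio in Blair's examples when $n=2$. It is also the true rate of degeneration for large $n$.

\begin{thm}\label{sharp}
Let $n\geq 3$ and let $p$ be the largest even integer less than $n$. There is a constant $C$ such that, for every $m\geq 2$, some $n$-strand tangle product with c-incompressible product sphere satisfies
$$\beta(K_1\ast_S K_2)\leq 2m+C,\qquad \beta(K_1)\geq 2pm,\qquad \beta(K_2)\geq 2m .$$
Hence, whatever error term depending on $n$ is allowed, the coefficient $1/n$ in Theorem \ref{main} cannot be increased when $n$ is odd, and cannot be increased beyond $1/(n-1)$ when $n$ is even.
\end{thm}

For comparison, the lower bounds of Johannson \cite{J} and Schultens \cite{S2} for the Heegaard genus of an amalgamated 3-manifold have the fixed coefficient $1/5$. For bridge number the coefficient has to depend on the surface.

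Theorem \ref{main} follows from a statement about the position of an essential sphere, which is proven in Section \ref{sec:structure}.

\begin{thm}\label{level}
Let $S$ be a sphere meeting a link $K$ transversely in $2n\geq 4$ points. If $S$ is c-incompressible, then the pair $(K,S)$ can be isotoped so that $S$ is a level sphere of the standard height function and $K$ has at most $n\beta(K)+6n^2-n$ maxima. If $S$ is only incompressible, the same holds with $2n\beta(K)+7n^2-n$ maxima.
\end{thm}

The distance hypothesis in \cite{B2} serves to bound the number of saddles of $S$. In general there is no such bound. The sphere may contain long tubes which rise and fall many times, and which may even run through themselves. We therefore separate the two tangles and simplify each one on its own. Every bend of a tube is a cost for the tangle outside it and a credit for the tangle inside it, and the proof keeps track of both. Re-embedding one side of a surface while retaining its level structure is an idea of Scharlemann and Schultens \cite{SS}. Our ghosts are a genus zero case of the ghost arcs of Taylor and Tomova \cite{TT}, and counting turns minus ghosts is modeled on their net extent. Lemma \ref{slide} is a version of \cite[Lemma 3]{S1}. The device of hiding rational tangles in the bends of a tube comes from \cite[Example 2]{B1}.

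\section{Preliminaries}\label{sec:prelim}

Let $h:S^3\to[-1,1]$ be the standard height function. The \textbf{bridge number} $\beta(K)$ is the least number of maxima of $h|_K$ over all Morse embeddings of the link $K$. A \textbf{tangle} $(B,T)$ is a 3-ball with a properly embedded collection of arcs and loops. It is an \textbf{untangle} if $T$ consists of boundary parallel arcs. We write $c(T)$ for the least number of critical points of $h|_T$, taken over all identifications of $B$ with $h^{-1}[-1,0]$ for which $h|_T$ is Morse.

A simple closed curve in a punctured surface is \textbf{essential} if it does not bound a disk with at most one puncture in that surface. Let $S$ be a sphere transverse to $K$, and consider disks $D$ with $D\cap S=\partial D$ essential in $S$. The sphere is \textbf{incompressible} if each such disk meets $K$, and \textbf{c-incompressible} if each such disk meets $K$ at least twice.

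We will need to replace height functions by tree-like decompositions, and links by graphs. A graph $G\subset S^3$ may have circle components, which we count as edges. An arc $\{x\}\times[0,1]$ is called \textbf{vertical}. A \textbf{product} is $S^2\times[0,1]$ together with some vertical arcs.

\begin{defin}\label{blocks}
A submanifold $X\subset S^3$ bounded by spheres transverse to $G$ is a \textbf{block} if the pair $(X,G\cap X)$ is homeomorphic to one of the following.
\begin{enumerate}
\item A \textbf{cap}: a ball disjoint from $G$.
\item A \textbf{turn}: a product with one additional arc, on which the projection to $[0,1]$ has exactly one critical point.
\item A \textbf{vertex block}: a product with one additional vertex, joined to the boundary by monotone edges.
\item A \textbf{plain fork}: two products $L\times[0,1]$ and $L'\times[0,1]$, with a 1-handle disjoint from $G$ joining $L\times\{1\}$ to $L'\times\{1\}$. The spheres $L=L\times\{0\}$ and $L'=L'\times\{0\}$ are the \textbf{legs}, and the third boundary sphere is the \textbf{stem}.
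\item A \textbf{ghost fork}: a plain fork with one additional arc, the \textbf{ghost}, which is the core of the 1-handle extended vertically to the two legs.
\end{enumerate}
A \textbf{presentation} of $G$ is a finite family of disjoint spheres that cuts $S^3$ into blocks.
\end{defin}

A product can be absorbed into a neighboring block, and we do so without comment. The graph dual to a presentation is a tree. Each turn lies \emph{on} the edge of $G$ that contains its non-vertical arc, and each ghost lies on an edge of $G$. Blocks have no preferred top or bottom, so we may turn one over when convenient.

We will repeatedly use the following description of forks. Collapse the ball bounded by the leg $L$, on the side away from the fork, to a point $w$. The fork becomes a vertex block with vertex $w$, with $L'$ at the bottom and the stem at the top. All edges at $w$ ascend, except that the ghost, if present, descends. Conversely, deleting a small ball around the vertex of a vertex block gives a plain fork if no edge descends from the vertex, and a ghost fork if exactly one does.

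\begin{lemma}\label{slide}
Starting at a ghost on an edge $e$, follow $e$ in either direction for as long as it crosses blocks in vertical arcs. If one arrives at a turn, then the presentation can be changed so as to delete this ghost and this turn. If one arrives at a vertex, then it can be changed so as to delete the ghost. In both cases the numbers of turns and ghosts on each edge are otherwise unchanged.
\end{lemma}

\begin{proof}
Let $Y$ be the ghost fork and $L'$ the leg through which we leave it. Let $Z$ be the block on the other side of $L'$, regarded as lying below $Y$. Collapse the ball beyond the other leg to a point $w$. Then $Y$ is a collar of $L'$ containing $w$, and $e$ is the only edge that descends from $w$.

Suppose that $e$ crosses $Z$ in a vertical arc, ending on a sphere $L''$. Slide $w$ down this arc into a collar of $L''$. This collar becomes a ghost fork. The block $Z$ keeps its type, the vertical arc being replaced by parallel arcs, one for each ascending edge at $w$. A path of vertical arcs does not backtrack in the dual tree, so the rest of our path is unaffected. After finitely many such moves, $Z$ is the turn or vertex block in the statement.

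If $Z$ is a turn, slide $w$ down to the minimum of $e$. Now every edge at $w$ ascends, so $Y\cup Z$ is a plain fork. If $Z$ is a vertex block with vertex $v$, slide $w$ down until it is close to $v$, and then push it sideways and just below $v$. Again every edge at $w$ ascends, so $Y\cup Z$ is the union of a plain fork and a vertex block.
\end{proof}

We call the first of these changes a \textbf{cancellation}. By repeated cancellation we can arrange that any given edge does not carry both turns and ghosts.

\begin{lemma}\label{loop}
If the edge $e$ is a circle, or has both ends at the same vertex, then all ghosts on $e$ can be cancelled against turns on $e$.
\end{lemma}

\begin{proof}
Otherwise, after cancelling, $e$ carries a ghost but no turn. Then $e$ traces a nontrivial closed walk in the dual tree that does not backtrack, except possibly at its base point. No such walk exists in a tree.
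\end{proof}

\begin{lemma}\label{linear}
Suppose that $G$ has a single vertex $o$, of valence $2n$, and let $T$ be the tangle in the complement of a neighborhood of $o$. If $G$ has a presentation with $t$ turns and no ghosts, then $c(T)\leq t+n$.
\end{lemma}

\begin{proof}
We first remove the forks. Let $Y$ be a fork farthest from the vertex block in the dual tree. Two of the boundary spheres of $Y$ cut off balls that consist of a cap and some turns, and at least one of these spheres is a leg $L$. The ball $Z$ that it cuts off is foliated by concentric spheres, and $G\cap Z$ has one critical point for each turn. Deleting a neighborhood of a monotone arc from the center of $Z$ to $L$, chosen disjoint from $G$, identifies $Z$ with $D^2\times[0,1]$ so that $G\cap Z$ has the same critical points and has its endpoints on the top disk. Collapse $Z$ to a point $w$. All edges at $w$ ascend, so we can restore $Z$ as a small upright cylinder in place of $w$. This writes $Y\cup Z$ as a product or a union of turns, with as many turns as before.

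Once there are no forks, the blocks lie in a row and their levels form a standard height function on $S^3$. After turning $S^3$ over if necessary, at most $n$ edges ascend from $o$. Raise $o$ slightly so that these edges descend, at the cost of one new minimum each. Then raise $o$ above the rest of $G$ along a monotone arc disjoint from $G$, extending its edges monotonically. A level sphere just below $o$ exhibits $T$ with at most $t+n$ critical points.
\end{proof}

\section{The Turn Structure of Punctured Spheres}\label{sec:structure}

Throughout this section $S$ is a sphere that meets $K$ in $2n\geq 4$ points and splits it into tangles $(B_1,T_1)$ and $(B_2,T_2)$.

Let $B^*$ be a ball with boundary $S$. Let $\tau\subset B^*$ be an unknotted tree that has $2n-2$ trivalent vertices and whose $2n$ ends are the punctures. Then $G_i=T_i\cup\tau$ is a trivalent graph in the 3-sphere $B_i\cup B^*$. An edge of $G_i$ is \textbf{heavy} if it is contained in $\tau$, and \textbf{light} otherwise. The heavy edges form a tree, and deleting a regular neighborhood of this tree leaves a copy of $(B_i,T_i)$.

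A heavy edge divides the ends of $\tau$ into two sets. Its \textbf{weight} is the size of the smaller set, which lies between $2$ and $n$. At most one edge has weight $n$, and we call it the \textbf{central edge}. Light edges have weight one. Given a presentation of $G_i$, we write
\begin{itemize}
\item $l_i$ and $u_i$ for the numbers of turns and of ghosts on light edges,
\item $a_i$ and $g_i$ for the numbers of turns and of ghosts on heavy edges,
\item $z_i$ for the number of turns on the central edge, with $z_i=0$ if there is no central edge.
\end{itemize}

\begin{lemma}\label{split}
There are a tree $\tau$ and presentations of $G_1$ and $G_2$ such that the following hold.
\begin{enumerate}
\item On each heavy edge, the number of turns of $G_1$ equals the number of ghosts of $G_2$, and the number of ghosts of $G_1$ equals the number of turns of $G_2$.
\item $(l_1-u_1)+(l_2-u_2)\leq 2\beta(K)+2n$.
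\end{enumerate}
\end{lemma}

\begin{proof}
Embed $K$ with $\beta(K)$ maxima. Perturb $S$ so that $h|_S$ is Morse, and so that the two poles, the punctures, and the critical points of $h|_K$ and $h|_S$ lie at distinct heights. Collapsing each component of each level set of $h|_S$ to a point gives a tree $R$. Embed $R$ in $\mathbb R^3$ preserving heights, and thicken it to a ball $B^*$ whose regular level sets are unions of disks. We can identify $\partial B^*$ with $S$ by a height preserving homeomorphism. Let $R_0\subset R$ be the subtree spanned by the level curves through the punctures. Let $\tau$ be the union of $R_0$ with a short arc to each puncture.

The height function now extends over $B_i\cup B^*$. Each component of a regular level set is a planar surface capped with disks, so it is a sphere. Choose a regular value between each two consecutive exceptional heights and cut along all the corresponding spheres. We examine the pieces that are not visibly products.

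A pole in $B_i$ gives a cap, and a critical point of $T_i$ gives a turn on a light edge. At a puncture, choose the short arc to continue $T_i$ monotonically. If the level curve of the puncture is an interior point of $R_0$, we get a vertex block. If it is an endpoint of $R_0$, then $R_0$ leaves it either upward or downward, while $K$ crosses $S$ monotonically. So we get a product for one value of $i$ and a turn on a light edge for the other.

Near a critical point of $h|_S$, the ball $B^*$ and its levels look like exactly one of $B_1$ and $B_2$. Call this one the inner side at that point, and call the other the outer side. Gluing $B^*$ to the outer side creates no critical point of the height function. Gluing it to the inner side doubles the local picture. At a maximum or minimum of $h|_S$, the doubling creates a critical point of index $0$ or $3$. The tree $\tau$ is not nearby, so we get a cap.

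At a saddle, $B^*$ is locally a solid pair of pants with two legs and a waist, and the doubling creates a critical point of index $1$ or $2$. All level components are spheres, so this critical point joins two different spheres. There are three cases.
\begin{itemize}
\item The tree $\tau$ misses the pair of pants, or runs from a leg to the waist. We get a product for the outer side and a plain fork for the inner side.
\item The tree $\tau$ branches there. Move the branch point slightly toward the waist. We get a vertex block for the outer side, and a plain fork and a vertex block for the inner side.
\item The tree $\tau$ runs from one leg to the other. We get a turn for the outer side. For the inner side, this arc of $\tau$ is isotopic to the core of the 1-handle, so we get a ghost fork.
\end{itemize}

Thus we have presentations of $G_1$ and $G_2$. The saddles give turns and ghosts in matched pairs on the same edge of $\tau$. All other turns lie on light edges. There are $2\beta(K)$ of them at critical points of $K$ and at most $2n$ at punctures.
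\end{proof}

The next lemma is the only place where we use that $S$ is essential.

\begin{lemma}\label{reduce}
Suppose that $S$ is incompressible. Any presentation of $G_i$ can be changed, by deleting pairs consisting of a turn and a ghost, into one that satisfies
$$2(u_i+g_i)\ \leq\ l_i+a_i+4n-8 .$$
No edge gains a turn or a ghost. If $S$ is c-incompressible, then the two members of each deleted pair both lie on light edges or both lie on heavy edges.
\end{lemma}

\begin{proof}
Claim: No sphere transverse to $G_i$ meets it in exactly one point. If $S$ is c-incompressible, then no such sphere meets $G_i$ in exactly two points of which one is light and one is heavy.

Proof of claim: Every light edge lies on a cycle of $G_i$, so a single point of intersection must be heavy. In either case, removing a thin neighborhood of the heavy edges turns the sphere into a disk in $B_i$ with at most one puncture. Its boundary is the meridian of a heavy edge, which is essential in $S$. $\square$

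If there is no fork, then $u_i+g_i=0$ and we are done. Otherwise each cap determines a \emph{branch}, consisting of the cap and the blocks between it and the nearest fork. Suppose that some branch $Z$ contains no vertex and at most one turn. Then $Z$ is a ball that is either empty or contains one unknotted arc. Let $Y$ be the adjacent fork. We show that $Y\cup Z$ is a product or a single turn.

Suppose first that $Z$ is attached along a leg. If $Z$ is empty, then $Y$ is plain and $Y\cup Z$ is a product. If $Z$ contains an arc and $Y$ is plain, then $Y\cup Z$ is a turn. If $Z$ contains an arc and $Y$ is a ghost fork, then $Y\cup Z$ is a product, and we have deleted a turn and a ghost on the same edge.

Now suppose that $Z$ is attached along the stem. Then $Y\cup Z\cong S^2\times[0,1]$. Removing a neighborhood of the extended core of the 1-handle leaves a copy of $Z$. By the claim, neither leg meets $G_i$ exactly once. If $Y$ is plain, then either $Z$ is empty and $Y\cup Z$ is a product, or both ends of the arc run to the same leg and $Y\cup Z$ is a turn. If $Y$ is a ghost fork, then each leg meets a vertical arc as well as the ghost. So $Z$ contains an arc, whose ends run to different legs. This arc is unknotted in the complement of the ghost, so $Y\cup Z$ is a product. We have deleted a turn and a ghost. Each leg meets $G_i$ in exactly two points, one on the edge of the turn and one on the edge of the ghost. When $S$ is c-incompressible, the claim shows that these edges are both light or both heavy.

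Each such replacement lowers the number of blocks. So we eventually reach a presentation with no forks, or one in which every branch contains a vertex or at least two turns. In the second case let $F\geq u_i+g_i$ be the number of forks. There are $F+2$ disjoint branches, and at most $2n-2$ of them contain a vertex. Hence $2(F+2-(2n-2))\leq l_i+a_i$.
\end{proof}

We now convert a presentation back into a position of the tangle. A turn on an edge of weight $k$ will cost $k$ critical points. The central edge is the most expensive, and the ghosts on the other heavy edges can be used to pay for some of its turns.

\begin{lemma}\label{unzip}
Suppose that the central edge, if there is one, does not carry both turns and ghosts. Then
$$c(T_i)\ \leq\ (l_i-u_i)+(n-1)a_i+\max(0,\,z_i-2g_i)+n^2+2n .$$
\end{lemma}

\begin{proof}
We drop the index $i$. Choose a root $o\in\tau$ as follows. If there is no central edge, let $o$ be a vertex such that each component of $\tau-o$ contains fewer than $n$ ends. Otherwise let $o$ be a point of the central edge, regarded as a two-valent vertex in a block of its own. We will specify its position below. In both cases the weight of a heavy edge is the number of ends that it separates from $o$. Let $W$ be the sum, over all turns, of the weight of the edge carrying the turn. Initially $W\leq l+(n-1)a+z$.

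As long as some heavy edge $e$ is incident to $o$, perform the following two steps. First use Lemma \ref{slide} to remove the ghosts on $e$. Cancel them against turns while $e$ has any, and delete the remaining ones at a vertex. Second, let $v$ be the other end of $e$, and let $e'$ and $e''$ be the other two edges at $v$. Replace $e$ by two parallel copies, and join one copy to $e'$ and the other to $e''$. Thus $v$ disappears, and $e'$ and $e''$ now reach $o$. They keep their weights, whose sum is the weight of $e$.

The second step does not change the tangle in the complement of the heavy edges and $o$. It again yields a presentation. Vertical arcs of $e$ are doubled, each turn on $e$ becomes one turn on each copy, and the block of $v$ contributes at most one new turn to each of $e'$ and $e''$. So this step raises $W$ by at most the weight of $e$, that is, by at most the number of ends that $v$ separates from $o$. For a component of $\tau-o$ with $k\leq n$ ends, these numbers add up to at most $2+3+\dots+k\leq k(n+1)/2$. The total increase in $W$ is therefore at most $n(n+1)$.

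Each cancellation in the first step lowers $W$ by at least $2$. We claim that $o$ can be placed so that at least $\min(g,z)$ cancellations occur. We may assume $z>0$, so that the central edge has no ghosts. Let $g'$ and $g''$ count the heavy ghosts on its two sides. Place $o$ so that $z'=\min(g',z)$ of the central turns lie on the first side of $o$, and $z''=z-z'$ lie on the second. On the first side, either all $g'$ ghosts are cancelled, or some heavy edge runs out of turns. In the latter case all $z'$ central turns have been cancelled on that edge or on the edges from which it was split off. So at least $\min(g',z')$ cancellations occur on the first side, and likewise at least $\min(g'',z'')$ occur on the second. The sum of these two numbers is $\min(g,z)$, which proves the claim.

When the process stops, $o$ is the only vertex and all edges are light. The number of turns is then $W$, and
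$$W\leq l+(n-1)a+z-2\min(g,z)+n(n+1).$$
The $u$ light ghosts are still present. By Lemma \ref{loop} they can all be cancelled, leaving $W-u$ turns. Lemma \ref{linear} gives $c(T)\leq W-u+n$. Finally, $z-2\min(g,z)\leq\max(0,z-2g)$.
\end{proof}

\textbf{Proof of Theorem \ref{level}}

\begin{proof}
Write $\beta=\beta(K)$. Place $T_1$ below a level sphere and $T_2$ above it. The gluing map is realized by a monotone braid in a collar of that sphere. So $S$ can be made level with $\frac12(c(T_1)+c(T_2))$ maxima on $K$, and it remains to bound this number.

Start with the presentations of Lemma \ref{split}. In each of them, cancel until the central edge does not carry both turns and ghosts. The number of turns minus the number of ghosts on that edge takes opposite values for $G_1$ and $G_2$. After relabeling we therefore have $z_2=0$. Now apply Lemma \ref{reduce} to both presentations. We still have $z_2=0$, and Lemma \ref{unzip} applies to both.

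Suppose that $S$ is c-incompressible. Then our changes have preserved each $l_i-u_i$ and each $a_i-g_i$. Put $D=(l_1-u_1)+(l_2-u_2)$, $a=a_1+a_2$ and $u=u_1+u_2$. We have $D\leq 2\beta+2n$ and $g_1+g_2=a$. By Lemma \ref{reduce}, the numbers
$$s_i=l_i+a_i-2u_i-2g_i+4n-8$$
are nonnegative. Adding them gives
\begin{equation}\label{budget}
a+u+s_1+s_2=D+8n-16 .
\end{equation}

Claim: $z_1-2g_1\leq s_1+(n-1)u_1+2$.

Proof of claim: We have $z_1-2g_1\leq a_1-2g_1\leq s_1+2u_1-l_1$, which suffices if $n\geq3$. If $n=2$, delete the only heavy edge from $G_1$. What remains is a link with a presentation having $u_1$ ghosts and at most $l_1+2$ turns, since each of the two vertex blocks becomes a turn or a product. Lemma \ref{loop} gives $u_1\leq l_1+2$, which proves the claim. $\square$

By Lemma \ref{unzip}, the claim and \eqref{budget},
\begin{align*}
c(T_1)+c(T_2)&\leq D+(n-1)(a+u+s_1+s_2)+2n^2+4n+2\\
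&= nD+(n-1)(8n-16)+2n^2+4n+2\\
&\leq 2n\beta+12n^2-20n+18 .
\end{align*}
Half of this is at most $n\beta+6n^2-n$.

Now suppose only that $S$ is incompressible. Let $t_i=l_i+a_i$ and $d_i=t_i-u_i-g_i$. Our changes have preserved $d_i$, so $d_1+d_2\leq 2\beta+2n$. Lemma \ref{reduce} gives $t_i\leq 2d_i+4n-8$, and Lemma \ref{unzip} gives $c(T_i)\leq nt_i+n^2+2n$. Hence $c(T_1)+c(T_2)\leq 4n\beta+14n^2-12n$. Half of this is at most $2n\beta+7n^2-n$.
\end{proof}

\section{Tangle Products}\label{sec:products}

In this section we deduce Theorem \ref{main} and construct the examples of Theorem \ref{sharp}. The following is a restatement of the definition in \cite{B2}.

\begin{defin}
For $i=1,2$, let $K_i$ be a link that is the union of a tangle $(B_i,T_i)$ and an $n$-strand untangle. Glue $\partial B_1$ to $\partial B_2$ by a homeomorphism that matches the endpoints of $T_1$ with those of $T_2$. The resulting link is an \textbf{$n$-strand tangle product} $K_1\ast_SK_2$, and the common boundary $S$ is the \textbf{product sphere}.
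\end{defin}

\textbf{Proof of Theorem \ref{main}}

\begin{proof}
For $n=1$ this follows from Schubert's equality, so let $n\geq 2$. Use Theorem \ref{level} to make $S$ level, and let $b$ be the resulting number of maxima. The two tangles then have $2b$ critical points in total. Any $n$-strand untangle can be attached along a level sphere so that it has exactly $n$ critical points. Doing this for both tangles gives embeddings of $K_1$ and $K_2$ with $2b+2n$ critical points in total. Hence $\beta(K_1)+\beta(K_2)\leq b+n$. This is at most $n\beta(K_1\ast_SK_2)+6n^2$ in the first case, and at most $2n\beta(K_1\ast_SK_2)+7n^2$ in the second.
\end{proof}

Regluing along a level sphere only inserts a braid, after reflecting one tangle if necessary. So Theorem \ref{level} also shows that the two tangles determine the bridge number up to a factor of $n$ and a bounded error, however they are glued.

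\begin{cor}
If $K'$ is obtained from $K$ by cutting along a c-incompressible sphere with $2n\geq4$ punctures and regluing by any homeomorphism, then $\beta(K')\leq n\beta(K)+6n^2$.
\end{cor}

For the examples we use a theorem of Myers \cite[Theorem 1.1]{M}. Let $Q$ be a compact connected orientable 3-manifold. Any nonempty compact proper 1-manifold in $Q$ that meets each sphere of $\partial Q$ at least twice is homotopic, relative to its boundary, to an \textbf{excellent} one. The exterior of an excellent 1-manifold is irreducible, boundary irreducible, atoroidal and anannular. In particular, no essential curve in the punctured surface $\partial Q$ bounds a disk in $Q$ with at most one puncture.

\medskip
\textbf{Proof of Theorem \ref{sharp}}

\begin{proof}
Put $q=2n-2p$, so that $q$ is $2$ or $4$. We will embed a long tangle inside the tube around one of its own strings, so that all of its bends are nested.

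\emph{The spiral.} Let $V=D^2\times[0,1]$. Let $\Pi\subset V$ be the sum of two rational tangles, each a column of three half twists. Each of its two strings runs from a point of $D^2\times\{0\}$ to the corresponding point of $D^2\times\{1\}$, and we take the strings to be straight in $D^2\times[0,\delta]$. Place $m$ copies of $\Pi$ end to end, join the two left endpoints, and join the two right endpoints. The resulting knot $J$ is a connected sum of $2m$ trefoils.

Choose embeddings $\phi_1,\phi:V\to V$ onto disjoint tubes around the two strings. We require that $\phi_1(x,t)=(\psi_1(x),t)$ and $\phi(x,t)=(\psi(x),t)$ for $t\in\{0,1\}$, where $\psi_1$ and $\psi$ are embeddings of $D^2$ in its interior. Let $N_1=\phi_1(V)$. Let $N_2$ be a slightly thicker tube around $\phi(V)$ that meets the two ends of $V$ in corresponding disks. Glue $(x,1)$ to $(\psi(x),0)$ for all $x\in D^2$. The quotient $\overline V$ is a solid torus, and $\phi$ induces an embedding of $\overline V$ in itself.

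Embed $\overline V$ in $S^3$ so that the tube $V$ starts at a horizontal disk, rises to one maximum, descends to one minimum, and rises again to the same horizontal disk. Put one of the two rational tangles in the upper bend and the other in the lower bend. Rational tangles are untangles, so we can do this in such a way that each string of $\Pi$ has exactly one maximum and one minimum. The tubes around the strings then have the same shape as $V$. We may therefore choose $\phi_1$ and $\phi$ to carry levels into levels, preserving their order. In particular, they preserve the number of maxima of any tangle.

\emph{The sphere.} Let $X_0$ be the closure of $V-(N_1\cup N_2)$. In $\overline V$, the right end of $\phi^j(X_0)$ is the left end of $\phi^{j+1}(X_0)$. Hence
$$X=X_0\cup\phi(X_0)\cup\dots\cup\phi^{m-1}(X_0)$$
is an embedded copy of the exterior of $m$ consecutive copies of $\Pi$. For $k=1,2$, let $H_k=\phi^m\big(N_k\cap(D^2\times[0,\delta/2])\big)$. Let $Y$ be the closure of $\phi^m(D^2\times[0,\delta])-(H_1\cup H_2)$.

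Then $B_1=X\cup Y$ is a solid cylinder with two holes drilled into it from the left, neither of which reaches the right end. So $B_1$ is a ball. Let $S=\partial B_1$, and let $B_2$ be the complementary ball. Let $E_1$ and $E_2$ be the disks at the bottoms of the two holes, and let $E_0=\phi^m(D^2\times\{\delta\})$. We place $p$ punctures on each of $E_1$ and $E_2$, and $q$ punctures on $E_0$, for a total of $2n$.

\emph{The tangles.} The ball $B_1$ is the union of three pieces, glued along two pairs of pants.
\begin{itemize}
\item The piece $Y'=X_0\cap(D^2\times[0,\delta])$, in which we put an excellent knot.
\item The closure $X'$ of $X-Y'$, which we leave empty.
\item The piece $Y$, in which we put an excellent tangle with $p$ arcs from $E_1$ to $E_2$ and $q/2$ arcs with both ends on $E_0$.
\end{itemize}
This defines $T_1$. The ball $B_2$ is the union of five pieces.
\begin{itemize}
\item The tube $C_1=\bigcup_{j=0}^{m-1}\phi^j(N_1)$. Let $\Pi'\subset V$ consist of two clasps in a row, with two endpoints on each end of $V$. Put one clasp in each bend, so that $\Pi'$ has two maxima. In $C_1$ we put $\bigcup_{j=0}^{m-1}\phi^j\phi_1(\Pi')$. This is a chain of $2m-1$ rings with an arc hooked through each end ring.
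\item The closure $U$ of $S^3-\overline V$, in which we put an excellent arc joining the two left endpoints of the chain.
\item The ball $H_1$, in which we put an excellent tangle whose endpoints are the two right endpoints of the chain and the punctures on $E_1$.
\item The thickened annulus $C_2=\bigcup_{j=0}^{m-2}\phi^j\big(\overline{N_2-\phi(V)}\big)$, which we leave empty.
\item The ball $Z$ that is the union of $H_2$ and the closure of $\phi^{m-1}(N_2)-\phi^m(D^2\times[0,\delta])$. In it we put an excellent tangle whose endpoints are the punctures on $E_0$ and $E_2$.
\end{itemize}
The piece $C_1$ is glued to $U$ and $H_1$ along twice-punctured disks, and $C_2$ is glued to $U$ and $Z$ along annuli. This defines $T_2$. Let $K=T_1\cup T_2$.

\emph{The bridge numbers.} Choose the five excellent tangles once, for $m=2$. For larger $m$, keep those in $Y'$ and $U$ and apply $\phi^{m-2}$ to the other three. Together they then have a number of maxima that does not depend on $m$. The chain has $2m$ maxima. Hence $\beta(K)\leq 2m+C$.

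Let $K_2$ be any closure of $T_2$ by an untangle. It has at least $2m$ components, so $\beta(K_2)\geq 2m$.

To define $K_1$, re-embed $B_1$ as a straight cylinder with two holes. In the complementary ball take $p$ parallel arcs that run from $E_1$ out through the first hole and back through the second hole to $E_2$. Add $q/2$ small arcs at $E_0$. This is an untangle. Choose the parallel arcs so that each of them closes up one arc of $T_1$. Each of the resulting $p$ components of $K_1$ is obtained from $J$ by tying a local knot in the ball at the right end of the cylinder. By Schubert's equality each has bridge number greater than $2m$. Hence $\beta(K_1)\geq 2pm$.

\medskip
Claim: $S$ is c-incompressible.

Proof of claim: Let $\mathcal F$ be the union of the six surfaces along which the pieces are glued. Call $X'$, $C_1$ and $C_2$ \emph{sleeves}, and call the other pieces excellent. A sleeve meets $S$ in annuli, each of which runs between two different components of $\mathcal F$. In the boundary of an excellent piece, every curve of $\partial\mathcal F$ is essential, because it has genus or at least two punctures on each side.

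No essential curve of $\mathcal F$, boundary parallel curves included, bounds a disk with at most one puncture in a piece. For the excellent pieces this follows from the preceding paragraph. For $X'$ and $C_2$ it holds because these curves are nonzero in homology. A meridian disk of $C_1$ meets the chain an even number of times. It cannot miss the chain, since closing the two end arcs gives a connected sum of Hopf links, which is not split.

Suppose that some disk $D$ in $B_1$ or $B_2$ has at most one puncture and has essential boundary in $S$. Choose it to minimize the number of components of $D\cap\mathcal F$. A circle of intersection innermost in $D$ would bound a disk with at most one puncture in $\mathcal F$, and a disk exchange would reduce the intersection. So there are no circles.

If there are arcs, then some outermost subdisk $D_0$ of $D$ is unpunctured. Write $\partial D_0=\alpha\cup\alpha'$ with $\alpha\subset\mathcal F$ and $\alpha'\subset S$. The curve $\partial D_0$ bounds an unpunctured disk in the boundary of the piece containing $D_0$. This is clear if the piece is excellent. In a sleeve, $\alpha'$ has both ends on the same boundary circle of an annulus, so $\partial D_0$ can be pushed into $\mathcal F$, where it is inessential. In both cases $\alpha$ cuts an unpunctured disk off $\mathcal F$. Boundary compressing $D$ along an outermost arc of intersection in that disk gives two disks with fewer intersections. At least one of them has essential boundary, which contradicts minimality.

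So $D$ lies in a single piece. If that piece is excellent, then $\partial D$ bounds a disk with at most one puncture in its boundary. This disk contains no curve of $\partial \mathcal F$, so it lies in $S$, which is a contradiction. If the piece is a sleeve, then $\partial D$ is parallel to a curve of $\partial\mathcal F$, which we have also excluded. $\square$

\medskip
Finally, $(\beta(K_1)+\beta(K_2))/\beta(K)\geq 2(p+1)m/(2m+C)$. As $m$ grows the right side tends to $p+1$, which is $n$ for odd $n$ and $n-1$ for even $n$.
\end{proof}

\begin{rmk}
For even $n\geq4$, our results place the optimal coefficient between $1/n$ and $1/(n-1)$ without determining it. We do not claim that the coefficient $1/(2n)$ for incompressible spheres is optimal, and we have not tried to optimize the additive terms. The examples above are links with many components.
\end{rmk}

\end{document}
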